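\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{result}[theorem]{Result}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\K}{\mathbb K}
\newcommand{\F}{\mathbb F}
\newcommand{\gen}{\mathfrak g}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\PG}{PG}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\AGL}{AGL}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\PSU}{PSU}
\DeclareMathOperator{\Sz}{Sz}
\DeclareMathOperator{\Ree}{Ree}
\newcommand{\PGaL}{\mathrm{P\Gamma L}}

\begin{document}

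\title[Curves with two inner Galois points]{Curves with two inner Galois points:\\ a short proof and a missing case}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Algebraic curves, Galois points, automorphism groups, positive characteristic}
\subjclass[2020]{14H37, 14H05}

\begin{abstract}
Let $\cC$ be an irreducible plane curve with two simple Galois points, each fixed by its own Galois group. Korchm\'aros, Lia and Timpanella classified the group $G$ generated by the two Galois groups. We give a short proof of their classification, based on a family of rational functions which $G$ permutes up to scalars. The only deep tool retained is a theorem of Hering, used once, to name the non-solvable groups. The proof also shows that the original list needs two additions: $\SL(2,3)$ in characteristic $3$, and a group of order $3000$ acting on a curve of genus $51$ in characteristic $2$.
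\end{abstract}

\maketitle

\section{Introduction}

Throughout, $\K$ is an algebraically closed field of characteristic $p\ge 0$, and $\cX$ is an irreducible non-singular projective curve over $\K$ with function field $\K(\cX)$ and genus $\gen(\cX)$. A morphism $\varphi:\cX\to\PG(2,\K)$ is given which is birational onto its image $\cC$, and $d$ is the degree of $\cC$. A point of $\cC$ is an \emph{inner Galois point} when the projection from it makes $\cX$ a Galois cover of the line. The group of this cover, a subgroup of $\Aut(\cX)$, is the \emph{Galois group} of the point.

Galois points were introduced by Yoshihara; see \cite{MY,Y}. Fukasawa \cite{F1} found a criterion for a curve to have a plane model with two of them, and it has produced many examples; see for instance \cite{F2,FH}. Korchm\'aros, Lia and Timpanella \cite{KLT} considered two simple Galois points $\varphi(P_1),\varphi(P_2)$ whose groups $G_1,G_2$ fix $P_1,P_2$ respectively. They observed that $G=\langle G_1,G_2\rangle$ is doubly transitive on the set $\Omega$ cut out on $\cX$ by the line joining the two points, and they determined $G$ by means of a theorem of Hering \cite{H}. We prove their main theorem in the following corrected form.

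\begin{theorem}\label{main}
Let $P_1,P_2\in\cX$ be distinct points such that $\varphi(P_1)$ and $\varphi(P_2)$ are simple Galois points of $\cC$, with distinct Galois groups $G_1$ and $G_2$. Suppose that $G_i$ fixes $P_i$ for $i=1,2$, and put $G=\langle G_1,G_2\rangle$. Then one of the following holds.
\begin{itemize}
\item[(i)] For some power $q$ of $p$,
\begin{itemize}
\item[] $G\cong\PSL(2,q)$ or $\SL(2,q)$, with $q\ge4$ and $d=q+1$; or
\item[] $G\cong\Sz(q)$, with $q\ge 8$ and $d=q^2+1$; or
\item[] $G\cong\PSU(3,q)$ or $\SU(3,q)$, with $q\ge3$ and $d=q^3+1$; or
\item[] $G\cong\Ree(q)$, with $q\ge27$ and $d=q^3+1$.
\end{itemize}
\item[(ii)] $G\cong\PGaL(2,8)$, $p=3$ and $d=28$.
\item[(iii)] $\cX$ is rational and $G\cong\AGL(1,d)$, where $d$ is a power of $p$ or $d\in\{3,4\}$.
\item[(iv)] $\cX$ is elliptic, and
\begin{itemize}
\item[] $G\cong\AGL(1,d)$, with $d\in\{3,5,7\}$, or with $d=4$ and $p\ne2$; or
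\item[] $G\cong\PSU(3,2)$, $p=2$ and $d=9$; or
\item[] $G\cong(C_5\times C_5)\rtimes\SL(2,3)$, $p=2$ and $d=25$.
\end{itemize}
\item[(va)] $G\cong\SU(3,2)$, $p=2$, $d=9$ and $\gen(\cX)=10$.
\item[(vb)] $G\cong\SL(2,3)$, $p\ne2$, $d=4$ and $\gen(\cX)=3$.
\item[(vc)] $G\cong5^{1+2}\rtimes\SL(2,3)$, $p=2$, $d=25$ and $\gen(\cX)=51$.
\end{itemize}
\end{theorem}

Section \ref{examples} gives an example for every case. The corollary drawn in \cite{KLT} is not affected by the corrections.

\begin{theorem}\label{tame}
In the situation of Theorem \ref{main}, if $|G_1|$ is prime to $p$ then $\gen(\cX)\in\{0,1,3\}$.
\end{theorem}

\begin{rem}
Our cases (iii) and (iv) collect the subcases (iiia)--(iiic) and (iva)--(ive) of \cite[Theorem 1.1]{KLT}, where the semidirect product in (ive) is misprinted as a direct one. There are two differences of substance. Case (vb) is stated there only for $p\ne2,3$, and case (vc) is absent. Both additional possibilities occur, so the statement in \cite{KLT} is false without them. The slip that excluded (vc) is located in Remark \ref{slip}. All references to \cite{KLT} are to the arXiv version.
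\end{rem}

Hering's theorem requires $G_1$ to be normal in the stabilizer of $P_1$, and it describes only the normal closure of $G_1$. Much of the work in \cite{KLT} goes into these two points. Normality is deduced from the classification theorems of Holt and O'Nan, together with a study of the automorphism groups of the linear, unitary, Suzuki and Ree groups. The normal closure is then shown to be $G$ case by case.

Here both facts come from one observation (Lemma \ref{key}). For each $P\in\Omega$ there is a function $f_P$ with divisor $dP-\sum_{R\in\Omega}R$, the group $G$ permutes these functions up to scalars, and $G_i$ is the group of all automorphisms fixing $f_{P_i}$. The same functions control the kernel of the action on $\Omega$. The solvable cases then follow from the Hurwitz formula and a lemma on central extensions. We do not use the classifications of Holt, O'Nan, Dickson or Zassenhaus, and we need no calculation of higher ramification groups and no computer. When $|G_1|$ is prime to $p$, in particular in characteristic zero, Hering's theorem is not used either.

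The plan of applying Hering's theorem is due to \cite{KLT}, as are most of the assertions of Lemmas \ref{line}--\ref{kernel}; they are proved afresh below. The functions $f_{P_1},f_{P_2}$ are the coordinates in Fukasawa's criterion \cite{F1}. The action of the Galois groups on the divisors $dP$ also appears in \cite[Corollary 1]{F3}, where it serves to extend automorphisms to the plane.

We write $C_n$ for the cyclic group of order $n$, $Q_8$ for the quaternion group, and $A_P$ for the stabilizer of $P$ in a group $A$. An action is \emph{regular} if it is transitive with trivial stabilizers. For $p=0$, every positive integer counts as prime to $p$.

\section{Background from function field theory}

Let $\cY$ be an irreducible non-singular projective curve over $\K$. For a non-trivial $a\in\Aut(\cY)$, put
\[
i(a)=\sum_{a(P)=P}\ord_P(t_P\circ a-t_P),
\]
where $t_P$ is a local parameter at $P$. Thus $i(a)\ge0$, with equality exactly when $a$ has no fixed point. If the order of $a$ is prime to $p$, then $i(a)$ is the number of its fixed points. For the next result see \cite[Chapter 11]{HKT} and \cite[Chapter IV]{Se}.

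\begin{result}\label{covers}
Let $A$ be a finite subgroup of $\Aut(\cY)$.
\begin{itemize}
\item[(a)] The fibre of $\cY\to\cY/A$ through $P$ is the divisor $\sum_{a\in A}a(P)$.
\item[(b)] If $A$ fixes a point and has order prime to $p$, then $A$ is cyclic.
\item[(c)] The Hurwitz formula holds:
\begin{equation}\label{hurwitz}
2\gen(\cY)-2=|A|\,(2\gen(\cY/A)-2)+\sum_{1\ne a\in A}i(a).
\end{equation}
\end{itemize}
\end{result}

The facts we need on elliptic curves are in \cite[Chapter III and Appendix A]{Si}.

\begin{result}\label{elliptic}
Let $\cE$ be an elliptic curve with origin $O$.
\begin{itemize}
\item[(a)] A non-trivial automorphism of the curve $\cE$ is a translation if and only if it has no fixed point.
\item[(b)] The group $\Aut(\cE)_O$ is $C_2$, $C_4$ or $C_6$, except when $j(\cE)=0$ and $p\in\{2,3\}$. In that case it is the non-abelian group $C_3\rtimes C_4$ for $p=3$, and $\SL(2,3)$ for $p=2$. It has an element of order $4$ if $j(\cE)=1728$, and one of order $6$ if $j(\cE)=0$.
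\item[(c)] For a prime $r$, the group $\cE[r]$ of $r$-torsion points has order $r^2$ if $r\ne p$, and order at most $r$ if $r=p$.
\end{itemize}
\end{result}

\section{Background from group theory}

The first result is elementary; see \cite[Section 3.4]{DM}.

\begin{result}\label{sharp}
Let $\Gamma$ be a finite sharply doubly transitive permutation group of degree $d$. The identity and the fixed-point-free elements form an elementary abelian normal subgroup $M$ of order $d$. For each point $P$ we have $\Gamma=M\rtimes\Gamma_P$, and $\Gamma_P$ acts regularly on $M\setminus\{1\}$ by conjugation. In particular, $\Gamma\cong\AGL(1,d)$ if $d$ is prime or $d=4$.
\end{result}

The second is a weak form of \cite[Theorem 2.4]{H}. It rests on the work of Shult \cite{Sh} and Hering, Kantor and Seitz \cite{HKS}; for the identification of the groups of Ree type see \cite{B}.

\begin{result}[Hering]\label{hering}
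Let a finite group $G$ act transitively, but not necessarily faithfully, on a set $\Omega$ of size $d\ge3$. Suppose that $G_P$ has a normal subgroup which is regular on $\Omega\setminus\{P\}$ and whose conjugates generate $G$. Then either $G$ induces a sharply doubly transitive group on $\Omega$, or $G\cong\PGaL(2,8)$ and $d=28$, or $(G,d)$ is one of the pairs displayed in Theorem \ref{main}(i) for some prime power $q$.
\end{result}

For an odd prime $r$, let $r^{1+2}$ be the set $\F_r^2\times\F_r$ with the product
\[
(v,s)(w,t)=(v+w,\ s+t+\det(v,w)).
\]
The group $\SL(2,r)$ acts on it through the first coordinate. For $r=3$ and $r=5$, the subgroups of order $r^2-1$ in $\SL(2,r)$ form one conjugacy class, and they are isomorphic to $Q_8$ and $\SL(2,3)$ respectively. This defines the groups $3^{1+2}\rtimes Q_8$ and $5^{1+2}\rtimes\SL(2,3)$. The former is $\SU(3,2)$, and its central quotient $\F_3^2\rtimes Q_8$ is $\PSU(3,2)$.

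The next lemma is proved by standard arguments on coprime action.

\begin{lemma}\label{central}
Let $Z\ne1$ be a central subgroup of a finite group $G$ such that $G/Z$ is sharply doubly transitive of degree $d$, and $|Z|$ divides $d$. Suppose that $G$ is generated by the conjugates of a subgroup $U$ of order $d-1$. Then $d$ is not prime. If $d=r^2$ with $r=2,3$ or $5$, then $|Z|=r$ and $G$ is isomorphic to $\SL(2,3)$, $\SU(3,2)$ or $5^{1+2}\rtimes\SL(2,3)$, respectively.
\end{lemma}

\begin{proof}
Let $M=N/Z$ be the normal subgroup given by Result \ref{sharp}. Since $|N|$ is prime to $d-1$, we have $G=N\rtimes U$, and $U$ is regular on $M\setminus\{1\}$. Let $N'$ be the commutator subgroup of $N$. The map
\[
G\to N/N',\qquad au\mapsto\prod_{\sigma\in U}\sigma a\sigma^{-1}N'\qquad(a\in N,\ u\in U),
\]
is a homomorphism. It is trivial on $U$, hence on $G$. It sends $c\in Z$ to $c^{d-1}N'$, so $Z\le N'$. As $M$ is abelian, $Z=N'$. In particular $N$ is not abelian, so $M$ is not cyclic and $d$ is not prime.

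Let $d=r^2$. Commutation defines an alternating bilinear map $M\times M\to Z$ whose values generate $Z$. Since $M\cong\F_r^2$, it follows that $|Z|=r$, and that $U$, which preserves this map, embeds in $\SL(2,r)$. If $r=2$, then $N$ is a non-abelian group of order $8$ with an automorphism of order $3$. Hence $G\cong Q_8\rtimes C_3\cong\SL(2,3)$.

If $r$ is odd, then $U$ has even order and contains the involution $\iota=-1$ of $\SL(2,r)$. As $\iota$ inverts $M$ and centralizes $Z$, each coset $v\in M$ contains exactly one element $\tilde v$ inverted by $\iota$. Applying $\iota$ to $\tilde v\tilde w$ gives
\[
\tilde v\,\tilde w=\widetilde{vw}\,[\tilde v,\tilde w]^{1/2}.
\]
So, for a suitable identification of $Z$ with $\F_r$, the map $(v,c)\mapsto\tilde vc$ is an isomorphism $r^{1+2}\to N$. It respects the action of $U$, because $U$ centralizes $\iota$ and $Z$. Thus $G\cong r^{1+2}\rtimes U$.
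\end{proof}

\section{Sharply doubly transitive groups on curves}

The bound on the genus in the following proposition is known; see Guralnick \cite{Gu} and \cite[Theorem 5.1]{KLT}. The count by which we obtain it is the one behind Accola's formula for groups with a partition \cite[Theorem 5.9]{A}.

\begin{proposition}\label{low}
Let $\Gamma\le\Aut(\cY)$ act faithfully and sharply doubly transitively on a set of $d\ge3$ points of $\cY$. Suppose that $\cY/\Gamma_P$ is rational for a point $P$ of this set. Then (iii) or (iv) of Theorem \ref{main} holds, with $(\cY,\Gamma)$ in place of $(\cX,G)$.
\end{proposition}

\begin{proof}
Let $M$ be as in Result \ref{sharp}, let $r$ be the prime dividing $d$, and put $e=2\gen(\cY)-2$. Every non-trivial element of $\Gamma$ lies either in $M$ or in exactly one of the $d$ conjugates of $\Gamma_P$. By \eqref{hurwitz}, the sum of $i(a)$ over the non-trivial elements of each conjugate is $e+2(d-1)$. Since $\cY/\Gamma$ is rational too, \eqref{hurwitz} for $\Gamma$ reads
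\[
e=-2d(d-1)+d\bigl(e+2(d-1)\bigr)+\sum_{1\ne a\in M}i(a).
\]
Hence $\sum_{1\ne a\in M}i(a)=-(d-1)e$, and $e\le0$. So either $\cY$ is rational, or $\cY$ is elliptic and, by Result \ref{elliptic}(a), $M$ consists of translations.

Suppose that $\cY$ is rational, and take $1\ne a\in M$. If $r=p$, choose a coordinate $t$ in which $a$ is $t\mapsto t+1$. Then $M$, which centralizes $a$, consists of maps $t\mapsto t+b$, and $\Gamma$ fixes their only fixed point $\infty$. As $P\ne\infty$, we may assume that $t(P)=0$. Then $\Gamma_P$ consists of the maps $t\mapsto\lambda t$ with $\lambda^{d-1}=1$, that is, with $\lambda\in\F_d^*$. Therefore $\Gamma=\langle a,\Gamma_P\rangle=\AGL(1,d)$.

If $r\ne p$, choose $t$ so that $a$ is $t\mapsto\zeta t$. Then $M$ preserves $\{0,\infty\}$. The subgroup of $M$ fixing both points is cyclic, hence equal to $\langle a\rangle$, and its index is at most $2$. If the index is $2$, then $r=2$ and $d=4$. Otherwise $M=\langle a\rangle$, so $\Gamma$ preserves $\{0,\infty\}$; the conjugates of $a$ then lie in $\{a,a^{-1}\}$, and $d=3$. By Result \ref{sharp}, (iii) holds.

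Suppose that $\cY$ is elliptic. By Result \ref{elliptic}(b), $d-1$ divides $24$, so
\[
d\in\{3,4,5,7,9,13,25\}.
\]
If $d$ is prime or $d=4$, then $\Gamma\cong\AGL(1,d)$. Here $d\ne13$, since $\Aut(\cY)_P$ has no element of order $12$. Also, $d=4$ forces $p\ne2$ by Result \ref{elliptic}(c). If $d=9$ or $25$, then $p=2$ and $\Gamma_P\cong Q_8$ or $\SL(2,3)$, respectively. As $\GL(2,3)$ has only one subgroup isomorphic to $Q_8$, the group $\Gamma=M\rtimes\Gamma_P$ is as in (iv).
\end{proof}

\section{Auxiliary results for the proof of Theorem \ref{main}}

In this section and the next, the hypotheses of Theorem \ref{main} are in force. Let $D$ be the pull-back to $\cX$ of the line joining $\varphi(P_1)$ and $\varphi(P_2)$, and let $\Omega$ be the support of $D$.

\begin{lemma}\label{line}
The divisor $D$ is a sum of $d\ge3$ distinct points, and $G_i$ is regular on $\Omega\setminus\{P_i\}$. Consequently $G$ preserves $D$ and is doubly transitive on $\Omega$.
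\end{lemma}

\begin{proof}
As $\varphi(P_i)$ is simple, the fibres of the projection from it are the divisors $\varphi^*L-P_i$, where $L$ is a line through $\varphi(P_i)$. So $|G_i|=d-1$, and $d\ge3$ because $G_1\ne G_2$. By Result \ref{covers}(a), the fibre through $P_i$ is $(d-1)P_i$. The fibre $D-P_i$ is a different one, since it contains $P_{3-i}$. Hence $P_i$ has coefficient $1$ in $D$, for $i=1,2$. Now $P_2$ has coefficient $1$ in $D-P_1=\sum_{\sigma\in G_1}\sigma(P_2)$. Thus the points $\sigma(P_2)$ are distinct, and $G_1$ is regular on $\Omega\setminus\{P_1\}$. The same argument applies to $G_2$.
\end{proof}

The difference of the two fibres $(d-1)P_i$ and $D-P_i$ is the divisor of a generator $f_{P_i}$ of the rational field $\K(\cX)^{G_i}$. By the transitivity of $G$, for every $P\in\Omega$ there is then a function $f_P$ with
\begin{equation}\label{divisor}
\dv(f_P)=dP-D.
\end{equation}
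A function is determined by its divisor up to a scalar, so
\begin{equation}\label{permute}
f_P\circ g^{-1}\in\K^*f_{g(P)}\qquad(g\in G,\ P\in\Omega).
\end{equation}
In particular, $f_{P_1}\circ g=\chi(g)f_{P_1}$ defines a homomorphism $\chi:G_{P_1}\to\K^*$.

\begin{lemma}\label{key}
The kernel of $\chi$ is $G_1$, and $G_2$ is conjugate to $G_1$ in $G$. Thus $G_1$ is normal in $G_{P_1}$, and its conjugates generate $G$.
\end{lemma}

\begin{proof}
By Galois theory, $G_i$ is the group of all automorphisms of $\cX$ which fix $f_{P_i}$. So $\ker\chi=G_1$. Moreover, \eqref{permute} gives $gG_1g^{-1}=G_2$ for any $g\in G$ with $g(P_1)=P_2$.
\end{proof}

Let $Z$ be the kernel of the action of $G$ on $\Omega$.

\begin{lemma}\label{kernel}
The group $Z$ is central in $G$, and its order divides $d$ and is prime to $p$. In particular, $G$ is finite. The set of fixed points of any non-trivial element of $Z$ is $\Omega$.
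\end{lemma}

\begin{proof}
The groups $Z$ and $G_1$ normalize each other and meet trivially, so they commute. The same holds for each conjugate of $G_1$, hence $Z$ is central. Also, $\chi$ is injective on $Z$.

By \eqref{permute}, an element $c\in Z$ multiplies each $f_P$ by a scalar. For distinct $P,R\in\Omega$, the function $f_P/f_R$ has a finite non-zero value at any third point of $\Omega$, and $c$ fixes that point. So all these scalars equal $\chi(c)$. By \eqref{divisor}, $\prod_{P\in\Omega}f_P$ is a non-zero constant, whence $\chi(c)^d=1$. Thus $Z$ embeds in the group of $d$-th roots of unity of $\K$. Finally, if $c\ne1$ then $\chi(c)\ne1$, so a fixed point of $c$ must be a zero or a pole of $f_{P_1}$.
\end{proof}

\begin{lemma}\label{char}
If $d-1$ is prime to $p$, then $G/Z$ is sharply doubly transitive on $\Omega$.
\end{lemma}

\begin{proof}
Both the kernel and the image of $\chi$ have order prime to $p$. So $G_{P_1}$ is cyclic, by Result \ref{covers}(b). An element of $G$ fixing $P_1$ and $P_2$ therefore commutes with $G_1$. It fixes every point of the $G_1$-orbit of $P_2$, and hence lies in $Z$.
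\end{proof}

\section{Proof of Theorem \ref{main}}

\subsection{$G/Z$ is not sharply doubly transitive}
By Lemmas \ref{line}, \ref{key} and \ref{kernel}, Result \ref{hering} applies to $G$ and its subgroup $G_1$. It yields the groups and degrees in (i) and (ii), with $d-1$ equal to $q$, $q^2$, $q^3$ or $27$. By Lemma \ref{char}, $p$ is a prime divisor of $d-1$. So $q$ is a power of $p$ in (i), and $p=3$ in (ii).

\subsection{$G/Z$ is sharply doubly transitive}\label{second}
Put $\cY=\cX/Z$ and $\Gamma=G/Z\le\Aut(\cY)$. Since $Z$ fixes $\Omega$ pointwise, we may identify $\Omega$ with its image in $\cY$. The curve $\cY/\Gamma_{P_1}$ is covered by $\cX/G_1$, so it is rational, and Proposition \ref{low} applies. If $Z=1$, we obtain (iii) or (iv).

Let $Z\ne1$. By Lemma \ref{kernel}, $d$ is not a power of $p$, so Proposition \ref{low} leaves $d\in\{3,4,5,7,9,25\}$. Apply Lemma \ref{central} with $U=G_1$. It gives $d=r^2$ and $|Z|=r$ with $r=2,3$ or $5$, and shows that $G$ is the group in (vb), (va) or (vc), respectively. By Lemma \ref{kernel} and \eqref{hurwitz},
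\begin{equation}\label{genus}
2\gen(\cX)-2=r(2\gen(\cY)-2)+r^2(r-1).
\end{equation}

Assume that $\cY$ is rational. Then $d=4$ by Proposition \ref{low}, and $\cX$ is elliptic by \eqref{genus}. Take $a\in G\cong\SL(2,3)$ of order $4$. Its square generates $Z$, so the set of fixed points of $a^2$ is $\Omega$. Hence $a$ is not a translation. It therefore has a fixed point, which must lie in $\Omega$. But $a$ induces a double transposition on $\Omega$, a contradiction.

So $\cY$ is elliptic. Now \eqref{genus} gives $\gen(\cX)=3,10,51$ for $r=2,3,5$. Proposition \ref{low} gives $p\ne2$ for $r=2$, and $p=2$ for $r=3,5$. This completes the proof of Theorem \ref{main}. \qed

\medskip
Under the hypothesis of Theorem \ref{tame}, Lemma \ref{char} places us in Subsection \ref{second}. Cases (va) and (vc) are excluded, because there $p$ divides $d-1=|G_1|$. This proves Theorem \ref{tame} without Result \ref{hering}.

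\section{Examples for Theorem \ref{main}}\label{examples}

All examples are obtained from the following special case of Fukasawa's criterion \cite[Theorem 1]{F1}. We include the proof, so that the additional cases can be checked directly.

\begin{lemma}\label{criterion}
Let $\Omega$ be a set of $d\ge3$ points of $\cX$. Let $U\le\Aut(\cX)$ fix $P_1\in\Omega$ and act regularly on $\Omega\setminus\{P_1\}$, with $\cX/U$ rational. Let $\tau\in\Aut(\cX)$ preserve $\Omega$, with $P_2=\tau(P_1)\ne P_1$. Then $\cX$ has a plane model of degree $d$ which satisfies the hypotheses of Theorem \ref{main}, with $G_1=U$ and $G_2=\tau U\tau^{-1}$.
\end{lemma}

\begin{proof}
Put $D=\sum_{P\in\Omega}P$. The field $\K(\cX)^{G_i}$ has a generator $f_i$ with divisor $dP_i-D$. Since $G_1\cap G_2\le U_{P_2}=1$, we have $\K(\cX)=\K(f_1,f_2)$, and $\varphi=(f_1:f_2:1)$ is birational onto its image. The coordinate lines pull back to $dP_1$, $dP_2$ and $D$, so the image has degree $d$. The projections from $\varphi(P_1)=(0:1:0)$ and $\varphi(P_2)=(1:0:0)$ are $f_1$ and $f_2$. They have degree $d-1$, so both points are simple.
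\end{proof}

\subsection{Cases (i) and (ii)}
These examples are known; see \cite{F2,FH} and \cite[Section 8]{KLT}. Each listed group acts on a curve with an orbit $\Omega$ affording its natural doubly transitive action. The subgroup $U$ is a Sylow $p$-subgroup, and $\tau$ is taken in the listed group. Then $G$ contains all Sylow $p$-subgroups of that group, and so coincides with it.

For $\PSL(2,q)$ the curve is the line. For $\SL(2,q)$ it is $w^{q+1}=u^q-u$. For $\SU(3,q)$ it is the Giulietti--Korchm\'aros curve \cite{GK}, given by $v^q+v=u^{q+1}$ and $w^{q^2-q+1}=u^{q^2}-u$. In the last two cases the fixed field of $U$ is $\K(w)$. For $\PSU(3,q)$, $\Sz(q)$ and $\Ree(q)$, including $\Ree(3)\cong\PGaL(2,8)$, one takes the associated Deligne--Lusztig curve, whose quotient by $U$ is rational; see \cite[Section 2]{L}.

\subsection{Case (iii)}
For $d$ a power of $p$, let $\AGL(1,d)$ act on the line, with $\Omega=\F_d$. For $d=3$, use the stabilizer of $\Omega=\{0,1,\infty\}$. For $d=4$ and $p\ne2$, use a tetrahedral group of automorphisms of the line, and let $\Omega$ be the orbit of a fixed point of an element of order $3$.

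\subsection{Case (iv)}\label{exell}
It suffices to find an elliptic curve $\cE$, a subgroup $\Omega\le\cE$ of order $d$, and a group $U\le\Aut(\cE)_O$ which is regular on $\Omega\setminus\{O\}$. Indeed, $\cE/U$ is then rational by \eqref{hurwitz}, and a translation serves as $\tau$. For $d=3$, take any $\cE$ with a point of order $3$, and $U=\{\pm1\}$.

For $d=5$ or $7$, let $U=\langle\alpha\rangle$ have order $d-1$, and put $k=2$ or $3$, respectively. The endomorphisms $k-\alpha$ and $k-\alpha^{-1}$ have degree $d$. Their sum is $4$ or $5$, which is prime to $d$, so one of them is separable. Take its kernel for $\Omega$. A generator of $U$ acts on $\Omega$ as multiplication by $k$, which is a primitive root modulo $d$.

Finally let $d=r^2$, where either $r=2$ and $p\ne2$, or $r\in\{3,5\}$ and $p=2$. Take $j(\cE)=0$, $\Omega=\cE[r]$, and $U$ of order $r^2-1$. If $\alpha\in U$ has order $2,3,4$ or $6$, then $1-\alpha$ has degree $4,3,2$ or $1$, respectively. For every non-trivial $\alpha\in U$ this degree is prime to $r$. So $\alpha$ fixes no point of $\Omega\setminus\{O\}$, and $U$ is regular on that set.

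\subsection{Cases (va), (vb) and (vc)}
Keep $r$, $p$, $\cE$ and $U$ as in the last paragraph. The field $\K(\cE)^U$ has a generator $f$ with divisor $\sum_{T\in\cE[r]}(T)-r^2(O)$. Define $\cX$ by
\[
\K(\cX)=\K(\cE)(w),\qquad w^r=f.
\]
This Kummer cover is totally ramified over $\cE[r]$ and unramified elsewhere. So the preimage $\Omega$ of $\cE[r]$ has $r^2$ points, and $\gen(\cX)=1+r^2(r-1)/2$.

Lift $U$ to $\cX$ by letting it fix $w$. Its fixed field is $\K(f,w)=\K(w)$. It fixes the point $P_1$ over $O$ and is regular on $\Omega\setminus\{P_1\}$.

Let $\tau$ be the translation of $\cE$ by a point $T$ of order $r$. The function $(f\circ\tau)/f$ has divisor $r^2(O)-r^2(-T)$. Since $r(O)-r(-T)$ is principal, $f\circ\tau=h^rf$ for some $h\in\K(\cE)$. Hence $\tau$ lifts to $\cX$ by $w\mapsto hw$, as in the construction of Mumford's theta groups \cite[Section 23]{M}. The lift preserves $\Omega$ and moves $P_1$.

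Lemma \ref{criterion} now gives plane models of degree $4$, $9$, $25$ and genus $3$, $10$, $51$. By Theorem \ref{main}, they realize (vb) for every $p\ne2$, (va), and (vc).

\begin{rem}\label{slip}
For $p=2$, take $\cE$ with equation $v^2+v=u^3$. Doubling a point replaces $u$ by $u^4$, so the points of order $5$ are those with $u^{16}=u$ and $u^4\ne u$. The above curve of genus $51$ is therefore
\[
v^2+v=u^3,\qquad w^5=(u^4+u)^3+1.
\]
This case is rejected at the end of \cite[Subsection 7.4]{KLT}, where the Hurwitz formula for $G_1$ is said to give $100\ge-48+68+4\cdot24$. The term $68$ is the whole contribution of $P_1$, and the last term counts twelve further fixed points for each of the four subgroups of order $3$. However, the argument there supplies only ten fixed points other than $P_1$: two over each of five points of the quotient of $\cX$ by $Q_8$. With ten in place of twelve, the formula reads $100=-48+68+4\cdot20$, and there is no contradiction.
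\end{rem}

\begin{thebibliography}{99}

\bibitem{A} R.D.M. Accola, \emph{Topics in the Theory of Riemann Surfaces}, Lecture Notes in Math. 1595, Springer, 1994.

\bibitem{B} E. Bombieri, Thompson's problem ($\sigma^2=3$), \emph{Invent. Math.} \textbf{58} (1980), 77--100.

\bibitem{DM} J.D. Dixon and B. Mortimer, \emph{Permutation Groups}, Springer, 1996.

\bibitem{F1} S. Fukasawa, A birational embedding of an algebraic curve into a projective plane with two Galois points, \emph{J. Algebra} \textbf{511} (2018), 95--101.

\bibitem{F2} S. Fukasawa, Birational embeddings of the Hermitian, Suzuki and Ree curves with two Galois points, arXiv:1707.04004.

\bibitem{F3} S. Fukasawa, Algebraic curves with collinear Galois points, arXiv:1910.02650.

\bibitem{FH} S. Fukasawa and K. Higashine, A birational embedding with two Galois points for quotient curves, arXiv:1809.01777.

\bibitem{GK} M. Giulietti and G. Korchm\'aros, A new family of maximal curves over a finite field, \emph{Math. Ann.} \textbf{343} (2009), 229--245.

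\bibitem{Gu} R.M. Guralnick, Frobenius groups as monodromy groups, \emph{J. Aust. Math. Soc.} \textbf{85} (2008), 191--196.

\bibitem{H} C. Hering, A theorem on group spaces, \emph{Hokkaido Math. J.} \textbf{8} (1979), 115--120.

\bibitem{HKS} C. Hering, W.M. Kantor and G.M. Seitz, Finite groups with a split BN-pair of rank 1. I, \emph{J. Algebra} \textbf{20} (1972), 435--475.

\bibitem{HKT} J.W.P. Hirschfeld, G. Korchm\'aros and F. Torres, \emph{Algebraic Curves over a Finite Field}, Princeton University Press, 2008.

\bibitem{KLT} G. Korchm\'aros, S. Lia and M. Timpanella, Curves with more than one inner Galois point, arXiv:1902.10201.

\bibitem{L} G. Lusztig, Coxeter orbits and eigenspaces of Frobenius, \emph{Invent. Math.} \textbf{38} (1976), 101--159.

\bibitem{MY} K. Miura and H. Yoshihara, Field theory for function fields of plane quartic curves, \emph{J. Algebra} \textbf{226} (2000), 283--294.

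\bibitem{M} D. Mumford, \emph{Abelian Varieties}, Oxford University Press, 1970.

\bibitem{Se} J.-P. Serre, \emph{Local Fields}, Springer, 1979.

\bibitem{Sh} E. Shult, On a class of doubly transitive groups, \emph{Illinois J. Math.} \textbf{16} (1972), 434--445.

\bibitem{Si} J.H. Silverman, \emph{The Arithmetic of Elliptic Curves}, 2nd ed., Springer, 2009.

\bibitem{Y} H. Yoshihara, Function field theory of plane curves by dual curves, \emph{J. Algebra} \textbf{239} (2001), 340--355.

\end{thebibliography}

\end{document}
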